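\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\z}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\supp}{supp}

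\title[Full convergence of the $(s,p)$-harmonic approximation]{Full convergence of the $(s,p)$-harmonic approximation\\ of functions of least $W^{s,1}$-seminorm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the fractional $p$-harmonic functions with a given exterior datum converge as $p\searrow1$ without passing to subsequences, although the limit problem may have many solutions. The limit is the function of least $W^{s,1}$-seminorm that minimizes an entropy, every other minimizer is a monotone function of it, and the convergence is strong in $W^{\sigma,1}$ for some $\sigma>s$. The whole family of fluxes also converges strongly, to a calibration characterized by an ultrametric inequality. This calibration exists for every measurable datum, so minimizers and weak solutions of the fractional $1$-Laplace equation always coincide.
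\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $p>1$, the $W^{s,p}$-energy with a prescribed exterior datum has one minimizer. For $p=1$ it may have infinitely many. This paper determines which of them is reached as $p\searrow1$, and answers the same question for the dual variable in the Euler--Lagrange equation.

In the classical setting, Juutinen \cite{Ju} proved that $p$-harmonic functions converge uniformly to a function of least gradient under hypotheses that make the latter unique, and along subsequences in greater generality. Maz\'on, Rossi and Segura de Le\'on \cite{MRS} used weak limits of the fluxes $|\nabla u_p|^{p-2}\nabla u_p$ to solve the $1$-Laplace equation. Removing the subsequences is a delicate matter: a version of this question on closed manifolds is posed in \cite[Conjecture 1.7]{Ba}.

Weak solutions for the fractional $1$-Laplacian were introduced in \cite{MRT}. Minimizers of the $W^{s,1}$-energy were related to the nonlocal minimal surfaces of \cite{CRS} in \cite{BDLV}, where it is also shown that they need not be unique. The work closest to ours is by Bucur, Dipierro, Lombardini, Maz\'on and Valdinoci \cite{BDLMV}. Under a uniform integrability condition on the tails, they prove that \emph{a subsequence} of the $(s,p)$-minimizers converges in $L^1$ and almost everywhere to \emph{some} $(s,1)$-minimizer. Under a stronger condition, and letting $s$ vary with $p$, they obtain a weak solution from weak limits of the fluxes. Subsequential results for equations with a source and zero exterior datum were later proved in \cite{Bu}.

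\medskip

We now fix the notation. Let $s\in(0,1)$, let $\Omega\subset\R^n$ be open and bounded with Lipschitz boundary, and put
\[
\Co\Omega:=\R^n\setminus\Omega,\qquad Q:=\R^{2n}\setminus(\Co\Omega)^2,\qquad \Omega_\rho:=\{y:\dist(y,\Omega)<\rho\}.
\]
We write
\[
\delta u(x,y):=u(x)-u(y),\qquad Du:=\frac{\delta u}{|x-y|^s},\qquad d\nu:=\frac{dx\,dy}{|x-y|^n},\qquad d\mu:=\frac{dx\,dy}{|x-y|^{n+s}}.
\]
The exterior datum is a measurable function $\varphi\colon\Co\Omega\to\R$, \emph{always extended by zero in $\Omega$}. The class $\W^{s,p}_\varphi(\Omega)$ consists of the functions $u\colon\R^n\to\R$ with $u|_\Omega\in W^{s,p}(\Omega)$ and $u=\varphi$ a.e.\ in $\Co\Omega$. On this class we consider
\[
\F_p(u):=\int_Q\big(|Du|^p-|D\varphi|^p\big)\,d\nu .
\]
Set also $\Tail^p_s(\varphi;x):=\int_{\Co\Omega}|\varphi(y)|^p|x-y|^{-n-sp}\,dy$. If this function belongs to $L^1(\Omega)$, then $\F_p$ differs by a constant from the energy $\int_Q|Du|^p\,d\nu$, and its minimizers are the \emph{$(s,p)$-minimizers} of \cite{BDLMV}. By the fractional Hardy inequality, $\F_1$ is finite for every measurable $\varphi$. The following notions come from \cite{BDLV,BDLMV,MRT}.

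\begin{definition}\label{def:min}
A function $u\in\W^{s,1}_\varphi(\Omega)$ is $s$-minimal if it minimizes $\F_1$ in this class. We denote by $\M_\varphi$ the set of these functions.

A calibration is a measurable $\z\colon Q\to[-1,1]$ such that $\z(x,y)=-\z(y,x)$ and
\begin{equation}\label{div}
\int_Q\z\,\delta w\,d\mu=0\qquad\text{for all }w\in\W^{s,1}_0(\Omega).
\end{equation}
It calibrates $u$ if $\z\,\delta u=|\delta u|$ a.e.\ in $Q$. If such a $\z$ exists, $u$ is a weak solution of $(-\Delta)^s_1u=0$ in $\Omega$.
\end{definition}

For the problems with $p>1$ we suppose that, for some $q\in(1,1/s)$ and $\rho>0$,
\begin{equation}\label{H}\tag{H}
\int_\Omega\int_{\Omega_\rho\setminus\Omega}\frac{|\varphi(y)|^q}{|x-y|^{n+sq}}\,dy\,dx
+\int_{\Co\Omega_\rho}\frac{|\varphi(y)|^{q-1}}{(1+|y|)^{n+sq}}\,dy<\infty .
\end{equation}
For $(s,p)$-minimizers this is no restriction. Indeed, if an $(s,q)$-minimizer exists for a single $q\in(1,1/s)$, then $\Tail^q_s(\varphi;\cdot)\in L^1(\Omega)$ by \cite[Lemma 1.3]{BDLMV}, and \eqref{H} follows. Condition \eqref{H} also admits data for which the $(s,1)$-energy of every competitor is infinite, such as the one in \cite[Example 2.1]{BDLMV}.

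\begin{lemma}\label{lem:ex}
Assume \eqref{H}. For $p>1$ close to $1$, the functional $\F_p$ is finite on $\W^{s,p}_\varphi(\Omega)$ and has a unique minimizer $u_p$. This is also the only function in $\W^{s,p}_\varphi(\Omega)$ whose flux $\z_p:=|Du_p|^{p-2}Du_p$ satisfies
\begin{equation}\label{EL}
\int_Q\z_p\,\delta w\,d\mu=0\qquad\text{for all }w\in\W^{s,p}_0(\Omega).
\end{equation}
\end{lemma}

Equation \eqref{EL} is the weak form of $(-\Delta)^s_pu_p=0$ in $\Omega$. For pointwise statements we use the representative of $u_p$ that is continuous in $\Omega$, see \cite{DKP,KKP}. Our results concern:
\begin{enumerate}
\item the convergence of the whole family $u_p$,
\item the description of all $s$-minimal functions in terms of the limit,
\item the convergence of the whole family $\z_p$.
\end{enumerate}

For point (1), we introduce the entropy
\[
\Hh(u):=\int_Q\big(|Du|\log|Du|-|D\varphi|\log|D\varphi|\big)\,d\nu ,\qquad 0\log0:=0 .
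\]

\begin{theorem}\label{thm:main}
Assume \eqref{H}. The integral defining $\Hh$ converges absolutely on $\M_\varphi$, and $\Hh$ has a unique minimizer $u_*$ in $\M_\varphi$. As $p\searrow1$:
\begin{itemize}
\item[(i)] $u_p\to u_*$ in $W^{\sigma,1}(\Omega)$ for some $\sigma>s$, and for every $\sigma\in(0,1)$ if $\varphi$ is bounded;
\item[(ii)] $u_p\to u_*$ weakly$^*$ in $BV_{\rm loc}(\Omega)$, almost everywhere in $\Omega$, and uniformly on each compact subset of $\Omega$ made of continuity points of $u_*$;
\item[(iii)] $\min\F_p=\min\F_1+(p-1)\Hh(u_*)+o(p-1)$.
\end{itemize}
\end{theorem}

Convergence in the $BV$ norm is false, even locally. If $\varphi$ is the characteristic function of a half-space whose boundary crosses $\Omega$, then so is $u_*$ (by \cite{CRS} and Corollary \ref{cor:sets} below), while each $u_p$ is continuous in $\Omega$.

Selection by the entropy $|t|\log|t|$ goes back to the work of Landers and Rogge \cite{LR} on best $L^1$-approximation. See also \cite{DPPP} for a first-order selection in a different asymptotic problem for fractional perimeters. The difficulty here is that $\nu$ has infinite mass near the diagonal. As a result $W^{s,p}(\Omega)\not\subset W^{s,1}(\Omega)$, see \cite{MS}, and energy bounds control $\Hh$ neither from above nor from below. We overcome this with a $BV$ estimate that is uniform as $p\searrow1$. Its proof adapts the translation argument developed for sets by Savin and Valdinoci \cite{SV} and by Cinti, Serra and Valdinoci \cite{CSV}, and used for semilinear equations in \cite{CCS}.

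Regarding point (2), the single function $u_*$ determines all solutions of the limit problem.

\begin{theorem}\label{thm:struct}
Assume \eqref{H}. A function $v\in\W^{s,1}_\varphi(\Omega)$ is $s$-minimal if and only if $v=g\circ u_*$ a.e.\ in $\R^n$ for some nondecreasing $g\colon\R\to[-\infty,\infty]$.
\end{theorem}

Recall that a set $E$ is $s$-minimal in $\Omega$ if it minimizes $\Per_s(E,\Omega):=\frac12\int_Q|\delta\chi_E|\,d\mu$ with $E\setminus\Omega$ fixed.

\begin{corollary}\label{cor:sets}
Let $\varphi=\chi_{E_0}$, where $E_0\subset\Co\Omega$ and $\Co\Omega\setminus E_0$ have positive measure. Up to null sets, the $s$-minimal sets $E$ with $E\setminus\Omega=E_0$ are exactly
\[
\{u_*>t\}\ \text{ with }t\in[0,1)\qquad\text{and}\qquad\{u_*\ge t\}\ \text{ with }t\in(0,1].
\]
In particular, $u_*$ is a characteristic function if and only if there is only one such set.
\end{corollary}

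We turn to point (3). Where $u_*(x)\ne u_*(y)$, the flux tends to $\pm1$. On the plateaus of $u_*$, however, it records differences of $u_p$ that are exponentially small in $1/(p-1)$, and Theorem \ref{thm:main} says nothing about these. The next notion identifies the limit. We use the convention $\sign0=0$.

\begin{definition}\label{def:ultra}
An ultrametric calibration for $\varphi$ is a measurable antisymmetric function $\z\colon\R^{2n}\to[-1,1]$ that satisfies \eqref{div} and the following conditions:
\begin{itemize}
\item[(a)] $\z=\sign\delta\varphi$ a.e.\ in $\Co\Omega\times\Co\Omega$;
\item[(b)] $\z(x,\xi)\le\max\{\z(x,y),\z(y,\xi)\}$ for a.e.\ $(x,y,\xi)\in\R^{3n}$;
\item[(c)] $(\z|\z|)(\cdot,\xi)\in W^{s,1}(\Omega)$ for a.e.\ $\xi\in\R^n$.
\end{itemize}
\end{definition}

Let $m$ be the finite measure on $Q$ that equals $\min\{1,|x-y|\}\,\mu$ on $\Omega\times\Omega$ and $\mu$ elsewhere.

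\begin{theorem}\label{thm:flux}
Let $\varphi\colon\Co\Omega\to\R$ be any measurable function.
\begin{itemize}
\item[(i)] There is exactly one ultrametric calibration $\z_*$ for $\varphi$, up to null sets.
\item[(ii)] A function $u\in\W^{s,1}_\varphi(\Omega)$ is $s$-minimal if and only if $\z_*$ calibrates $u$.
\item[(iii)] If \eqref{H} holds, then $\z_p\to\z_*$ strongly in $L^r(Q,m)$ as $p\searrow1$, for every $r\in[1,\infty)$.
\end{itemize}
\end{theorem}

By (ii), every $s$-minimal function is a weak solution, with no hypothesis on its exterior values. This answers the question raised after \cite[Theorem 1.11]{BDLMV}. The existence of \emph{some} calibration could also be drawn from the Hahn--Banach theorem, as in the duality approach to least gradient problems \cite{GM}. The main content of Theorem \ref{thm:flux} is the uniqueness and the strong convergence. Nonlocal calibrations were previously studied in \cite{Ca,Pa}. In the plane, the rotated flux of a $p$-harmonic function is locally the gradient of a $\frac p{p-1}$-harmonic function, so (i) may be compared with Jensen's uniqueness theorem for $\infty$-harmonic functions \cite{Je}. We do not know whether (c) can be omitted from Definition \ref{def:ultra}, and we do not obtain rates of convergence.

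In \cite[Theorem 1.6]{BDLMV} the datum may also depend on $p$ and converge only almost everywhere. In the Appendix we recover that statement under a weaker hypothesis, and show that subsequences cannot be avoided in this generality.

\medskip

Section \ref{sec:apriori} collects the a priori estimates and proves Lemma \ref{lem:ex}. Theorem \ref{thm:main} is proved in Section \ref{sec:min}, Theorem \ref{thm:struct} and Corollary \ref{cor:sets} in Section \ref{sec:struct}, and Theorem \ref{thm:flux} in Section \ref{sec:flux}.

\section{A priori estimates and proof of Lemma \ref{lem:ex}}\label{sec:apriori}

The constants $C,c>0$ never depend on $p$. Unless otherwise stated, they may depend on $n,s,\Omega,\varphi,q,\rho$. We write $\|\cdot\|_p$ for the norm of $L^p(Q,\nu)$, and
\[
\bar u:=u\chi_\Omega,\qquad\tau_hu:=u(\cdot+h),\qquad T_Mu:=\max\{-M,\min\{u,M\}\}.
\]

\subsection{Some known facts}
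If $p\ge1$ and $sp<1$, then $\|Dw\|_p$ is equivalent to $\|w\|_{W^{s,p}(\Omega)}$ on $\W^{s,p}_0(\Omega)$, and $C^\infty_c(\Omega)$ is dense in this space. Moreover, for $\beta\in(0,1)$,
\begin{equation}\label{lip}
\int_\Omega\int_{\Co\Omega}\frac{dy\,dx}{|x-y|^{n+\beta}}\le C_\beta\int_\Omega\dist(x,\partial\Omega)^{-\beta}\,dx<\infty .
\end{equation}
See \cite{BDLMV} and the references there. We shall also use \cite[Theorem 1.3]{BDLV}: for any measurable $\varphi$ and $u\in\W^{s,1}_\varphi(\Omega)$,
\begin{equation}\label{levels}
u\text{ is $s$-minimal}\iff\{u\ge t\}\text{ is an $s$-minimal set for every }t\in\R .
\end{equation}
Next, if $\z$ calibrates $u\in\W^{s,1}_\varphi(\Omega)$, then testing \eqref{div} with $v-u$ gives
\begin{equation}\label{calib}
\F_1(v)-\F_1(u)=\int_Q\big(|\delta v|-\z\,\delta v\big)\,d\mu\qquad\text{for all }v\in\W^{s,1}_\varphi(\Omega).
\end{equation}
The integrand is nonnegative. Hence, as in \cite[Theorem 1.11]{BDLMV}, $\M_\varphi$ consists precisely of the functions in $\W^{s,1}_\varphi(\Omega)$ calibrated by this same $\z$.

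\begin{lemma}\label{lem:transl}
Let $\sigma\in(0,1)$, $p\in[1,2]$, and let $w\in W^{\sigma,p}(\R^n)$ vanish outside a bounded open set $U$. Then, with $C=C(n,\sigma,U)$,
\[
\|\tau_hw-w\|_{L^1(\R^n)}\le C\min\{1,|h|^\sigma\}\,[w]_{W^{\sigma,p}(\R^n)} .
\]
If $\sigma=s$, then also $\|w\|_{L^\kappa(\R^n)}\le C[w]_{W^{s,p}(\R^n)}$, where $\kappa:=2n/(2n-s)$.
\end{lemma}

\begin{proof}
The function $\omega(h):=\|\tau_hw-w\|_{L^p}$ satisfies $\omega(h)^p\le2\omega(k)^p+2\omega(h-k)^p$. Averaging over $k\in B_{|h|}$ gives $\omega(h)\le C|h|^\sigma[w]_{W^{\sigma,p}}$. By H\"older's inequality the same bound holds for the $L^1$ norm. The choice $|h|=2\diam U$ then bounds $\|w\|_{L^1}$, and the first claim follows. For $\sigma=s$ it gives a bound in $W^{s/2,1}(\R^n)$, which embeds in $L^\kappa(\R^n)$.
\end{proof}

\subsection{Splitting the exterior datum}
Condition \eqref{H} persists when $q$ is lowered. For the first integral this follows from \eqref{lip} and the inequality
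\begin{equation}\label{lower}
|D\varphi|^p\le C\,\frac{1+|\varphi(y)|^q}{|x-y|^{sq}}\qquad\text{on }\Omega\times(\Omega_\rho\setminus\Omega),\text{ for }p\in[1,q].
\end{equation}
For the second, use $t^{p-1}\le1+t^{q-1}$ with $t=|\varphi(y)|(1+|y|)^{-s}$. Whenever \eqref{H} is in force we therefore assume that
\[
\theta:=q-1<\min\{1/2,\,1-s\}.
\]

Given $L\ge1$, let $G:=\{y\in\Co\Omega_\rho:|\varphi(y)|>L\}$ and $Q':=Q\setminus\big((\Omega\times G)\cup(G\times\Omega)\big)$. The set $Q'$ contains $\Omega\times(\Omega_\rho\setminus\Omega)$, and $|x-y|\ge\rho$ on $Q\setminus Q'$. Hence there is $C_0$, independent of $L$, such that
\begin{equation}\label{poinc}
\|w\|^p_{L^p(\Omega)}+\|Dw\|_p^p\le C_0\int_{Q'}|Dw|^p\,d\nu\qquad\text{for }w\in\W^{s,p}_0(\Omega),\ p\in[1,q].
\end{equation}
On $\Omega\times\Co\Omega_\rho$ we have $|x-y|\ge c(1+|y|)$ and $|D\varphi|^{p-1}\le1+|D\varphi|^\theta$. By \eqref{H} and dominated convergence, we can fix $L$ so large that
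\begin{equation}\label{far}
\sup_{x\in\Omega}\int_G\frac{|\varphi(y)|^{p-1}}{|x-y|^{n+sp}}\,dy\le\frac1{16C_0}\qquad\text{for all }p\in[1,q].
\end{equation}
From \eqref{lower}, and then from H\"older's inequality on $Q'$ together with \eqref{far}, we get
\begin{equation}\label{near}
\int_{Q'}|D\varphi|^p\,d\nu\le C,\qquad\int_Q|Dw||D\varphi|^{p-1}\,d\nu\le C\|Dw\|_p
\end{equation}
for $p\in[1,q]$ and $w\in\W^{s,p}_0(\Omega)$. We also record that, for $p\in[1,2]$ and $a,b\in\R$,
\begin{equation}\label{elem}
\max\Big\{\tfrac12|a|^p-2|b|^p,\ -2|a||b|^{p-1}\Big\}\le|a+b|^p-|b|^p\le2|a|^p+2|a||b|^{p-1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:ex}]
Let $p\in[1,q]$ and $w\in\W^{s,p}_0(\Omega)$. By \eqref{near} and \eqref{elem}, the integral defining $\F_p(\varphi+w)$ converges absolutely. Using also \eqref{far}, \eqref{poinc} and $|w|\le1+|w|^p$, we find
\begin{equation}\label{coerc}
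\F_p(\varphi+w)\ge\frac12\int_{Q'}|Dw|^p\,d\nu-C-\frac{\|w\|_{L^1(\Omega)}}{4C_0}\ge c\|Dw\|_p^p-C .
\end{equation}
For $p>1$, the map $w\mapsto\F_p(\varphi+w)$ is strictly convex, locally bounded and coercive on a reflexive space, so it has a unique minimizer. By \eqref{near} and dominated convergence it is G\^ateaux differentiable, and \eqref{EL} says that its derivative vanishes.
\end{proof}

\subsection{Uniform bounds}

\begin{lemma}\label{lem:bounds}
Assume \eqref{H}. Let $p\in[1,q]$ and let $u$ minimize $\F_p$. Then
\begin{gather}
\|D\bar u\|_p+\int_Q\big||Du|^p-|D\varphi|^p\big|\,d\nu+\int_Q|Du|^\theta\,dm\le C,\label{bounds}\\
\|D(\bar u-T_M\bar u)\|_p^p\le CM^{p-q}\qquad\text{for all }M\ge L.\label{high}
\end{gather}
\end{lemma}

\begin{proof}
Since $\F_p(u)\le\F_p(\varphi)=0$, the first two terms in \eqref{bounds} are bounded by \eqref{coerc}, \eqref{near} and \eqref{elem}. For the third, let $\varpi:=dm/d\nu$. As $s/(1-\theta)<1$, \eqref{lip} gives $\int_Q\varpi^r\,d\nu\le C$ for $1\le r\le1/(1-\theta)$. By Young's inequality, for any measurable $f$,
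\begin{equation}\label{young}
\int_Q|f|^\theta\,dm\le\int_Q\big(|f|^p+\varpi^{p/(p-\theta)}\big)\,d\nu\le\|f\|_p^p+C .
\end{equation}
We apply this to $D\bar u$ and to $\chi_{Q'}D\varphi$. The remaining integral $\int_{Q\setminus Q'}|D\varphi|^\theta\,dm$ is finite by \eqref{H}.

To prove \eqref{high}, let $w:=(\bar u-M)_+$ and compare $u$ with $v:=u-w$. On $\Omega\times\Omega$ we have $\delta v\,\delta w\ge0$, so $|\delta u|^p-|\delta v|^p\ge|\delta w|^p$. If $w(x)>0$ and $y\in\Co\Omega$, then
\[
|\delta u|^p-|\delta v|^p=|w(x)+b|^p-|b|^p,\qquad b:=M-\varphi(y).
\]
This is at least $w(x)^p$ when $b\ge0$. When $b<0$ we use the first lower bound in \eqref{elem} for $y\notin G$, and the second one for $y\in G$. Since $M\ge L$, the inequality $\F_p(u)\le\F_p(v)$ yields
\[
\frac12\int_{Q'}|Dw|^p\,d\nu\le4\int_\Omega\int_{\Omega_\rho\setminus\Omega}\frac{(\varphi(y)-M)_+^p}{|x-y|^{n+sp}}\,dy\,dx+\frac{\|w\|_{L^1(\Omega)}}{4C_0}.
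\]
The double integral is at most $CM^{p-q}$, and
\[
\|w\|_{L^1}\le\|w\|^p_{L^p}+|\{w>0\}|\le\|w\|^p_{L^p}+C/M .
\]
By \eqref{poinc} we conclude that $\|Dw\|_p^p\le CM^{p-q}$. The same argument applies to $-u$.
\end{proof}

Since $|\z_p|^{\theta/(p-1)}=|Du_p|^\theta$, estimate \eqref{bounds} shows that, for $1\le r\le\theta/(p-1)$,
\begin{equation}\label{fluxbound}
\int_Q|\z_p|^r\,dm\le C\qquad\text{and}\qquad\int_{\{|\z_p|>2\}}|\z_p|^r\,dm\le C\,2^{\,r-\theta/(p-1)} .
\end{equation}

\begin{lemma}\label{lem:subseq}
Let $p_k\searrow1$, let $\varphi_k\to\varphi$ a.e., and let $u_k\in\W^{s,p_k}_{\varphi_k}(\Omega)$ solve \eqref{EL} with $p=p_k$. Suppose that $\|D\bar u_k\|_{p_k}+\int_Q|Du_k|^\theta\,dm$ is bounded, for some $\theta>0$. Then a subsequence converges in $L^1(\Omega)$ and a.e.\ to a weak solution $u\in\W^{s,1}_\varphi(\Omega)$. In particular $u\in\M_\varphi$.
\end{lemma}

\begin{proof}
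Lemma \ref{lem:transl} and the Riesz--Kolmogorov theorem give a convergent subsequence, and $u\in\W^{s,1}_\varphi(\Omega)$ by Fatou's lemma. The fluxes $\z_k$ are eventually bounded in $L^2(Q,m)$, so we may assume that they converge weakly to some antisymmetric $\z$. Almost everywhere we have $\limsup|\z_k|\le1$, and $\z_k\to\sign\delta u$ where $\delta u\ne0$. By Egorov's theorem, $|\z|\le1$ and $\z\,\delta u=|\delta u|$. If $w\in C^\infty_c(\Omega)$, then $|\delta w|\,d\mu\le C_w\,dm$, so \eqref{EL} passes to the limit. By density we obtain \eqref{div}.
\end{proof}

\section{Convergence of minimizers of the $(s,p)$-energy to the minimizer of least entropy}\label{sec:min}

Throughout this section we assume \eqref{H}. The first task is to gain differentiability beyond the order $s$, uniformly in $p$.

\subsection{A uniform $BV$ estimate}
For a minimizer $u$ of $\F_p$ and $A\subset\Omega$, set
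\[
\I(A):=\int_{A\times\R^n}\big||Du|^p-|D\varphi|^p\big|\,d\nu .
\]

\begin{lemma}\label{lem:BV}
Let $p\in[1,q]$ and let $u$ minimize $\F_p$. If $B_{4\ell}=B_{4\ell}(x_0)\subset\Omega$ and $M>0$, then, with $C=C(n,s)$,
\[
|\nabla T_Mu|(B_\ell)\le CM\ell^{n-1}+C\big(M^{2-p}\ell^{\,n+sp-2}\,\I(B_{3\ell})\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: local translations.} Take $\eta\in C^\infty_c(B_{3\ell})$ with $\eta=1$ in $B_{2\ell}$ and $|\nabla\eta|\le2/\ell$. For a unit vector $e$ and $|t|\le\ell/4$, let $\Psi_t(x):=x+t\eta(x)e$ and $u^t:=u\circ\Psi_t^{-1}$. Then $u^t=u(\cdot-te)$ in $B_\ell$. Since $\varphi\circ\Psi_t=\varphi$, a change of variables gives
\[
\F_p(u^t)=\int_Q\big(|\delta u|^p-|\delta\varphi|^p\big)K_t\,dx\,dy,\qquad
K_t:=\frac{(1+t\partial_e\eta(x))(1+t\partial_e\eta(y))}{|x-y+t\,\delta\eta(x,y)\,e|^{n+sp}} .
\]
We have $|\partial_t^2K_t|\le C\ell^{-2}|x-y|^{-n-sp}$, and $\partial_t^2K_t=0$ if $x,y\notin B_{3\ell}$. By minimality,
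\begin{equation}\label{second}
\F_p(u^t)-\F_p(u)\le\F_p(u^t)+\F_p(u^{-t})-2\F_p(u)\le Ct^2\ell^{-2}\I(B_{3\ell}).
\end{equation}

\emph{Step 2: a bilinear form.} For nonnegative functions $g,h$ on $\R$, put
\[
\B(g,h):=p(p-1)\iint_{\R^2}|\alpha-\beta|^{p-2}g(\alpha)h(\beta)\,d\alpha\,d\beta\quad\text{if }p>1,
\]
and $\B(g,h):=2\int_\R gh$ if $p=1$. We claim that, if $g$ vanishes outside $(-M,M)$, then
\begin{equation}\label{form}
\B(g,\chi_{(-M,M)})\le CM^{p-1}\int g,\qquad\B(g,g)\ge cM^{p-2}\Big(\int g\Big)^2,
\end{equation}
with absolute constants. The first bound follows by direct integration. For $p=1$ the second is the Cauchy--Schwarz inequality. Let $p>1$ and $0<r\le2M$. Splitting $(-M,M)$ into at most $4M/r$ intervals of length at most $r$, we see that
\[
\iint_{\{|\alpha-\beta|\le r\}}g(\alpha)g(\beta)\,d\alpha\,d\beta\ge\frac r{4M}\Big(\int g\Big)^2 .
\]
Since $|\tau|^{p-2}=(2-p)\int_{|\tau|}^\infty r^{p-3}\,dr$, it follows that
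\[
\B(g,g)\ge\frac{p(2-p)}{4M}\Big(\int g\Big)^2\int_0^{2M}(p-1)r^{p-2}\,dr .
\]
The last integral equals $(2M)^{p-1}$, and $p\le3/2$. This proves \eqref{form}.

\emph{Step 3: comparison.} Let $v^+:=\max\{u,u^t\}$ and $v^-:=\min\{u,u^t\}$. The symmetric function
\[
\Delta:=|\delta u|^p+|\delta u^t|^p-|\delta v^+|^p-|\delta v^-|^p
\]
vanishes unless $u-u^t$ has opposite signs at $x$ and $y$. If $u^t(x)<u(x)$ and $u(y)<u^t(y)$, then integrating the second distributional derivative of $|\cdot|^p$ twice gives
\[
\Delta(x,y)=\B\big(\chi_{[u^t(x),u(x))},\chi_{[u(y),u^t(y))}\big)\ge0 .
\]
For $|\alpha|<M$ define
\[
g_+(\alpha):=|\{u^t\le\alpha<u\}\cap B_\ell|,\qquad g_-(\alpha):=|\{u\le\alpha<u^t\}\cap B_\ell|,
\]
and let $g_\pm:=0$ elsewhere. We keep only the pairs in $B_\ell\times B_\ell$, and then use $\F_p(v^\pm)\ge\F_p(u)$ and \eqref{second}:
\[
\frac{\B(g_+,g_-)}{(2\ell)^{n+sp}}\le\F_p(u)+\F_p(u^t)-\F_p(v^+)-\F_p(v^-)\le Ct^2\ell^{-2}\I(B_{3\ell}).
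\]
On the other hand, for $|\alpha|<M$,
\[
|g_+(\alpha)-g_-(\alpha)|=\big||\{u>\alpha\}\cap B_\ell|-|\{u>\alpha\}\cap(B_\ell-te)|\big|\le C|t|\ell^{n-1}.
\]
By \eqref{form}, each of the numbers $X_\pm:=\int g_\pm$ therefore satisfies
\[
cM^{p-2}X_\pm^2\le\B(g_\pm,g_\pm)\le Ct^2\ell^{\,n+sp-2}\I(B_{3\ell})+CM^{p-1}|t|\ell^{n-1}X_\pm .
\]
Since $X_++X_-=\|T_Mu-T_Mu(\cdot-te)\|_{L^1(B_\ell)}$, the lemma follows by solving this inequality, dividing by $|t|$ and letting $t\to0$.
\end{proof}

\subsection{Estimates up to the boundary}

\begin{proposition}\label{prop:global}
There are $s_1\in(s,1)$ and $C_1>0$ such that, if $p\in[1,1+\theta/2]$ and $u$ minimizes $\F_p$, then $w=\bar u$ satisfies
\begin{equation}\label{classK}
\|w\|_{L^\kappa(\R^n)}\le C_1,\qquad\|\tau_hw-w\|_{L^1(\R^n)}\le C_1\min\{1,|h|^{s_1}\}\quad\text{for all }h\in\R^n .
\end{equation}
If $\varphi$ is bounded, any $s_1\in(s,1)$ is allowed.
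\end{proposition}

\begin{proof}
The first bound, and the second one for $|h|\ge1$, follow from \eqref{bounds} and Lemma \ref{lem:transl}.

Take a Whitney decomposition of $\Omega$ into cubes $P_i$ with centers $x_i$ and diameters $\ell_i$ comparable to $\dist(P_i,\partial\Omega)$. We choose it so that the balls $B_{4\ell_i}(x_i)$ lie in $\Omega$ and have bounded overlap. Let $\I_i:=\I(B_{3\ell_i}(x_i))$. By \eqref{lip} and \eqref{bounds},
\begin{equation}\label{whitney}
\sum_i\ell_i^{\,n-\beta}<\infty\quad\text{for all }\beta<1,\qquad\sum_i\I_i\le C .
\end{equation}
Let $M\ge1$, $\sigma\in(s,1)$ and $f_i:=\chi_{P_i}T_Mu$. Then $|\nabla f_i|(\R^n)\le|\nabla T_Mu|(B_{\ell_i}(x_i))+CM\ell_i^{n-1}$. Splitting the Gagliardo integral at $|x-y|=\ell_i$ and using Lemma \ref{lem:BV}, we find
\begin{equation}\label{cube}
\begin{split}
[f_i]_{W^{\sigma,1}(\R^n)}&\le C_\sigma\big(\ell_i^{1-\sigma}|\nabla f_i|(\R^n)+\ell_i^{-\sigma}\|f_i\|_{L^1}\big)\\
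&\le C_\sigma M\big(\ell_i^{\,n-\sigma}+\ell_i^{(n+sp)/2-\sigma}\I_i^{1/2}\big).
\end{split}
\end{equation}
Fix $\sigma\in(s,(1+s)/2)$, so that $2\sigma-s<1$. Summing over $i$ with the Cauchy--Schwarz inequality and \eqref{whitney}, we obtain $[T_M\bar u]_{W^{\sigma,1}(\R^n)}\le CM$. Since $(q-p)/p\ge\theta/4$, Lemma \ref{lem:transl} and \eqref{high} now give
\[
\|\tau_h\bar u-\bar u\|_{L^1}\le CM|h|^\sigma+CM^{-\theta/4}|h|^s\qquad\text{for all }M\ge L .
\]
For $0<|h|\le1$ we take $M:=L|h|^{-(\sigma-s)/2}$. This proves \eqref{classK} with $s_1:=s+\theta(\sigma-s)/8$.

If $\varphi$ is bounded, truncation shows that $|u|\le\|\varphi\|_{L^\infty}$. Comparing $u$ with the function obtained by setting it to zero in $B_{3\ell_i}(x_i)$, and recalling that $sp\le sq<1$, we get $\I_i\le C\ell_i^{n-sp}$. With $M:=1+\|\varphi\|_{L^\infty}$, the right-hand side of \eqref{cube} is then at most $C_\sigma\ell_i^{n-\sigma}$. This is summable for every $\sigma<1$, and we conclude by Lemma \ref{lem:transl}.
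\end{proof}

\subsection{Convergence results}
Let $\K$ be the set of functions that vanish outside $\Omega$ and satisfy \eqref{classK}. It is compact in $L^a(\R^n)$ for $1\le a<\kappa$, and in $W^{\sigma,1}(\R^n)$ for $\sigma<s_1$. Define
\[
\Phi_p(t):=\frac{|t|^p-|t|}{p-1}\ \text{ for }p>1,\qquad\Phi_1(t):=|t|\log|t|,\qquad
\Hh_p(u):=\int_Q\big(\Phi_p(Du)-\Phi_p(D\varphi)\big)\,d\nu .
\]
Thus $\Hh_1=\Hh$.

\begin{lemma}\label{lem:entropy}
There is $p_0\in(1,1+\theta/2]$ with the following properties. If $p\in[1,p_0]$ and $u\in\varphi+\K$, then $u\in\W^{s,p}_\varphi(\Omega)$, the integral $\Hh_p(u)$ converges absolutely, and
\begin{equation}\label{expand}
\F_p(u)=\F_1(u)+(p-1)\Hh_p(u).
\end{equation}
Moreover, if $w_k\in\K$, $w_k\to w$ in $L^1$ and $p_k\searrow1$, then $\Hh_{p_k}(\varphi+w_k)\to\Hh(\varphi+w)$.
\end{lemma}

\begin{proof}
For $w\in\K$ and $a\in(0,\kappa)$ we have
\[
\int_Q|Dw|^a\,d\nu=\int_{\R^n}\Big(\int_{\R^n}|\tau_hw-w|^a\,dx\Big)\frac{dh}{|h|^{n+sa}} .
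\]
By H\"older's inequality and \eqref{classK}, the inner integral is at most $C\min\{1,|h|^{s_1b}\}$. Here $b=a$ if $a\le1$, and $b=(\kappa-a)/(\kappa-1)$ if $a\ge1$. Choose $0<\gamma<\min\{\theta,\kappa-1\}$ such that $s_1b>sa$ whenever $|a-1|\le\gamma$. For these $a$ the integral is finite, and dominated convergence in the variable $h$ gives
\begin{equation}\label{La}
\int_Q|Dw_k-Dw|^a\,d\nu\to0 .
\end{equation}

Let $p_0:=1+\gamma/2$. The number $\Phi_p(t)$ is the mean of $|t|^a\log|t|$ over $a\in[1,p]$. Hence $|\Phi_p'(t)|\le C(|t|^{-\gamma}+|t|^\gamma)$ for $p\in[1,p_0]$, and so
\[
|\Phi_p(D\varphi+Dw)-\Phi_p(D\varphi)|\le CN(w),\qquad N(w):=|Dw|^{1-\gamma}+|Dw|^{1+\gamma}+|Dw||D\varphi|^\gamma .
\]
By \eqref{near} with exponent $1+\gamma$, we have $N(w)\in L^1(Q,\nu)$. This gives absolute convergence, and \eqref{expand} follows. By \eqref{La} and \eqref{near}, $N(w_k)\to N(w)$ in $L^1(Q,\nu)$. Every subsequence of $w_k$ has a further subsequence that converges a.e., so the last claim follows from the generalized dominated convergence theorem.
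\end{proof}

Pointwise convergence will come from a De Giorgi iteration, as in \cite{DKP}. The point is that the contribution of the tail disappears as $p\searrow1$.

\begin{lemma}\label{lem:DG}
Let $a:=(1+\kappa)/2$, $B_r(x_0)\subset\Omega$ and $k\in\R$. Then, with $C=C(n,s)$,
\[
\limsup_{p\searrow1}\|u_p-k\|_{L^\infty(B_{r/2}(x_0))}\le Cr^{-n/a}\limsup_{p\searrow1}\|u_p-k\|_{L^a(B_r(x_0))}.
\]
\end{lemma}

\begin{proof}
Translations and dilations preserve \eqref{H} and \eqref{EL}, so we may assume that the ball is $B_1$. In this proof the constants depend only on $n$ and $s$. Let
\[
\Theta_p(x):=\int_{\R^n}|\z_p(x,y)|\,\frac{\min\{1,|x-y|\}}{|x-y|^{n+s}}\,dy .
\]
By Jensen's inequality and the second estimate in \eqref{fluxbound}, $\|\Theta_p\|_{L^{a/(a-1)}(B_1)}\le C$ for $p$ close enough to $1$.

Let $v:=(u_p-l)_+$ with $l\in\R$. Let $0\le\eta\le1$ be supported in $B_1$, with Lipschitz constant at most $\Lambda$, where $\Lambda\ge1$. If $u_p(x)\ge u_p(y)$, write $D(\eta v)=A+A'$ with $A:=\eta(x)Dv$ and $A':=v(y)D\eta$. Then $0\le A\le Du_p$, hence $A^p\le\z_pA$ and
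\[
|D(\eta v)|^p\le2\z_pD(\eta v)+2|\z_p||A'|+2|A'|^p,\qquad|A'|=\min\{v(x),v(y)\}\,|D\eta| .
\]
In this form the inequality is symmetric in $x$ and $y$. We integrate it and use \eqref{EL} and Lemma \ref{lem:transl} to get
\begin{equation}\label{cacc}
\|\eta v\|^p_{L^\kappa}\le C\Lambda^2\int_{\supp\eta}\big(v\,\Theta_p+v^p\big)\,dx .
\end{equation}

Fix $H>0$ and set
\[
r_j:=\tfrac12+2^{-j-1},\qquad v_j:=\big(u_p-k-H(1-2^{-j})\big)_+,\qquad Y_j:=H^{-1}\|v_j\|_{L^a(B_{r_j})} .
\]
Let $\alpha:=(1-a/\kappa)/2$. We take $p$ so close to $1$ that, in addition, $p\le a$, $1/p\ge1-\alpha$ and $H^{1-p}\le2$. Suppose that $Y_0\le1$, so that $Y_j\le1$ for all $j$. Applying \eqref{cacc} to $v_{j+1}\le v_j$, with a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$, gives
\[
\|v_{j+1}\|^p_{L^\kappa(B_{r_{j+1}})}\le C4^j\big(HY_j+H^pY_j^p\big)\le C4^jH^pY_j .
\]
Also $|\{v_{j+1}>0\}\cap B_{r_j}|\le(2^{j+1}Y_j)^a$. By H\"older's inequality,
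\[
Y_{j+1}\le C4^jY_j^{1/p}\,(2^{j+1}Y_j)^{2\alpha}\le C8^jY_j^{1+\alpha}.
\]
Hence there is $c_0=c_0(n,s)\in(0,1)$ such that $Y_0\le c_0$ implies $Y_j\to0$, that is, $u_p\le k+H$ in $B_{1/2}$. This applies for all $p$ close to $1$ as soon as $c_0H>\limsup_{p\searrow1}\|u_p-k\|_{L^a(B_1)}$. The lower bound is obtained by considering $-u_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:global}, the set $\varphi+\K$ contains $\M_\varphi$ and all $u_p$ with $p\le p_0$. In particular $\Hh$ converges absolutely on $\M_\varphi$.

By Lemmata \ref{lem:bounds} and \ref{lem:subseq}, the convex set $\M_\varphi$ contains a weak solution. By \eqref{calib}, all its elements then share one calibration. Consequently
\begin{equation}\label{samesign}
\delta v_0\,\delta v_1\ge0\quad\text{a.e.\ in }Q,\qquad\text{for all }v_0,v_1\in\M_\varphi .
\end{equation}
The function $\Phi_1$ is strictly convex on $[0,\infty)$ and on $(-\infty,0]$. If $v_0\ne v_1$, then $Dv_0\ne Dv_1$ on a subset of $\Omega\times\Co\Omega$ of positive measure. Thus $\Hh$ is strictly convex on $\M_\varphi$ and has at most one minimizer there.

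Let $v\in\M_\varphi$ and $p\in(1,p_0]$. By Lemma \ref{lem:entropy}, each of $u_p$ and $v$ is a competitor for the other, so $\F_p(u_p)\le\F_p(v)$ and $\F_1(v)\le\F_1(u_p)$. By \eqref{expand},
\begin{equation}\label{sandwich}
\Hh_p(u_p)\le\frac{\min\F_p-\min\F_1}{p-1}\le\Hh_p(v).
\end{equation}
Let $p_k\searrow1$. By Lemma \ref{lem:subseq}, a subsequence of $u_{p_k}$ converges in $L^1(\Omega)$ to some $u\in\M_\varphi$. Lemma \ref{lem:entropy} and \eqref{sandwich} give $\Hh(u)\le\Hh(v)$ for all $v\in\M_\varphi$. Hence the minimizer $u_*$ exists and equals $u$. As the sequence $p_k$ was arbitrary, the whole family converges to $u_*$ in $L^1(\Omega)$.

Claim (i) now follows from the compactness of $\K$. Claim (iii) follows from \eqref{sandwich} with $v=u_*$.

It remains to prove (ii). Since $u_p\to u_*$ in $L^a(\Omega)$ for $a<\kappa$, Lemma \ref{lem:DG} gives
\begin{equation}\label{point}
\limsup_{p\searrow1}\|u_p-k\|_{L^\infty(B_{r/2}(x_0))}\le Cr^{-n/a}\|u_*-k\|_{L^a(B_r(x_0))}.
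\end{equation}
Thus, on each $\Omega'\Subset\Omega$, the functions $u_p$ are uniformly bounded for $p$ close to $1$. By Lemma \ref{lem:BV} and \eqref{bounds}, they are also bounded in $BV(\Omega')$, which yields the weak$^*$ convergence. Now take $k=u_*(x_0)$. The right-hand side of \eqref{point} tends to zero with $r$ at every $L^a$-Lebesgue point of $u_*$, so $u_p(x_0)\to u_*(x_0)$ at all these points. Finally, a compact set of continuity points can be covered by finitely many balls $B_{r/2}(x_0)$ such that $|u_*-u_*(x_0)|\le\eps$ in $B_r(x_0)$. Uniform convergence on this set then follows from \eqref{point}.\qed

\section{Proof of Theorem \ref{thm:struct} and Corollary \ref{cor:sets}}\label{sec:struct}

The function $t\log t$ has infinite slope at the origin. This forces $u_*$ to separate all pairs of points that are separated by some $s$-minimal function.

\begin{proof}[Proof of Theorem \ref{thm:struct}]
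If $v=g\circ u_*$ with $g$ nondecreasing, then any calibration of $u_*$ calibrates $v$, so $v\in\M_\varphi$.

Conversely, let $v\in\M_\varphi$ and $v_t:=(1-t)u_*+tv$ for $t\in(0,1]$. Consider
\[
\frac{\Phi_1(Dv_t)-\Phi_1(Du_*)}t .
\]
By \eqref{samesign} and convexity, these quotients decrease as $t\searrow0$. They are $\nu$-integrable, with nonnegative integrals since $u_*$ minimizes $\Hh$ in $\M_\varphi$. On the set $\{Du_*=0\ne Dv\}$ they equal $|Dv|\log(t|Dv|)$, which tends to $-\infty$. By monotone convergence this set is null. Together with \eqref{samesign} and the equality $v=u_*$ in $\Co\Omega$, this shows that
\begin{equation}\label{order}
u_*(y)\le u_*(x)\ \Longrightarrow\ v(y)\le v(x)\qquad\text{for a.e.\ }(x,y)\in\R^{2n}.
\end{equation}

Let $g(t)$ be the essential supremum of $v$ on $\{u_*\le t\}$, equal to $-\infty$ if this set is null. Then $g$ is nondecreasing, and $g\circ u_*\le v$ a.e.\ by \eqref{order}. Suppose that $A:=\{g\circ u_*<\lambda<v\}$ has positive measure for some rational $\lambda$. By Fubini's theorem on $A\times A$, there is $x\in A$ such that $A\cap\{u_*\le u_*(x)\}$ has positive measure. Then $g(u_*(x))\ge\lambda$, a contradiction. Hence $v=g\circ u_*$ a.e.
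\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
The listed sets agree with $E_0$ outside $\Omega$. They are $s$-minimal by \eqref{levels}, applied to $u_*$ and to $-u_*$. Conversely, if $E$ is $s$-minimal and $E\setminus\Omega=E_0$, then $\chi_E\in\M_\varphi$ by \eqref{levels}. By Theorem \ref{thm:struct}, $E=\{u_*\in J\}$ up to a null set, where $J:=\{g>1/2\}$ is an upper half-line that contains $1$ and not $0$. The last claim holds because $0\le u_*\le1$.
\end{proof}

\section{Convergence of the $(s,p)$-fluxes to the ultrametric calibration}\label{sec:flux}

We first prove the uniqueness in Theorem \ref{thm:flux}, and then show that every limit of the fluxes satisfies Definition \ref{def:ultra}.

\subsection{Uniqueness}
Call a triple of real numbers $(a,b,c)$ \emph{admissible} if
\begin{equation}\label{adm}
\min\{a,b\}\le c\le\max\{a,b\},\qquad
c=\begin{cases}\max\{a,b\}&\text{if }a+b>0,\\ \min\{a,b\}&\text{if }a+b<0.\end{cases}
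\end{equation}

\begin{lemma}\label{lem:alg}
\emph{(i)} If $\z$ is antisymmetric and satisfies condition \emph{(b)} of Definition \ref{def:ultra}, then the triple $(\z(x,y),\z(y,\xi),\z(x,\xi))$ is admissible for a.e.\ $(x,y,\xi)$.

\emph{(ii)} Let $(a,b,c)$ and $(a',b',c')$ be admissible, with $a\ge a'$, $b>b'$ and $c-c'<b-b'$. Then $aa'>0$ and $a-a'\le c-c'$.
\end{lemma}

\begin{proof}
(i) Denote the triple by $(a,b,c)$. Condition (b), applied to permutations of the three points, gives $c\le\max\{a,b\}$, $a\le\max\{c,-b\}$ and $b\le\max\{-a,c\}$. If $a+b>0$, the last two inequalities force $c\ge\max\{a,b\}$. The remaining assertions follow in the same way from $-\z$, which also satisfies (b).

(ii) Since $a+b>a'+b'$, either $a+b>0$ or $a'+b'<0$. In the first case $c-c'\ge\max\{a,b\}-\max\{a',b'\}$. In the second, $c-c'\ge\min\{a,b\}-\min\{a',b'\}$. In both cases $c-c'\ge\min\{a-a',b-b'\}$, and therefore $c-c'\ge a-a'$.

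Next, $a\ge0$ implies $c\ge b$. This is clear if $b\le a$, while if $b>a$ then $a+b>0$ and $c=b$. Likewise, $a'\le0$ implies $c'\le b'$. So $a\ge0\ge a'$ would give $c-c'\ge b-b'$, which is excluded. As $a\ge a'$, we conclude that $aa'>0$.
\end{proof}

\begin{proposition}\label{prop:unique}
Two ultrametric calibrations $\z$ and $\z'$ for the same datum coincide a.e.
\end{proposition}

\begin{proof}
Let $f:=\z-\z'$. Let $Y\subset\R^n$ be a measurable set such that $f=0$ a.e.\ in $\Co\Omega\times Y$. We claim that
\begin{equation}\label{claimY}
f=0\quad\text{a.e.\ in }\Omega\times Y .
\end{equation}
This suffices: by condition (a) we may first take $Y=\Co\Omega$, and then, by antisymmetry, $Y=\Omega$.

For $\lambda\in(0,1)$ let $\psi(t):=\sign(t)(|t|-\lambda)_+$. This function is odd and nondecreasing, so $\psi(\z)$ and $\psi(\z')$ are antisymmetric and satisfy (b). Moreover $\psi(t)$ is a Lipschitz function of $t|t|$. By (c) and the choice of $Y$, for a.e.\ $\xi\in Y$ the function
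\[
g:=\psi(\z(\cdot,\xi))-\psi(\z'(\cdot,\xi))
\]
belongs to $\W^{s,1}_0(\Omega)$. Fix such a $\xi$, for which Lemma \ref{lem:alg}(i) also applies to $\psi(\z)$ and $\psi(\z')$ for a.e.\ $(x,y)$. For $\eps>0$ let $h:=\min\{g_+,\eps\}$. We show that
\begin{equation}\label{small}
|f|\le\eps\quad\text{a.e.\ in }\{f\,\delta h<0\}.
\end{equation}
By antisymmetry we may suppose that $f(x,y)>0$ and $h(x)<h(y)$. Then $g(y)>0$ and $g(x)<\min\{g(y),\eps\}$. Let $(a,b,c)$ be the values of $\psi(\z)$ at $(x,y)$, $(y,\xi)$ and $(x,\xi)$, and let $(a',b',c')$ be those of $\psi(\z')$. We have $a\ge a'$, $b-b'=g(y)$ and $c-c'=g(x)$. Lemma \ref{lem:alg}(ii) gives $aa'>0$ and $a-a'<\eps$. Since $aa'>0$, the numbers $\z(x,y)$ and $\z'(x,y)$ are both larger than $\lambda$ or both smaller than $-\lambda$. Hence $f(x,y)=a-a'<\eps$, which proves \eqref{small}.

By \eqref{div} we have $\int_Qf\,\delta h\,d\mu=0$. Together with \eqref{small}, this gives
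\[
\int_Q|f|\,\frac{|\delta h|}\eps\,d\mu=\frac2\eps\int_{Q\cap\{f\,\delta h<0\}}|f||\delta h|\,d\mu\le2\int_Q\min\{\eps,|\delta g|\}\,d\mu .
\]
As $\eps\to0$, the right-hand side tends to zero by dominated convergence, and $h/\eps\to\chi_{\{g>0\}}$. By Fatou's lemma, $f\,\delta\chi_{\{g>0\}}=0$ a.e.\ in $Q$. Now let $\lambda\to0$ along a sequence. Then $\chi_{\{g>0\}}\to\chi_{\{f(\cdot,\xi)>0\}}$ pointwise. We deduce that, for a.e.\ $(x,y,\xi)\in\Omega\times\R^n\times Y$,
\[
f(x,\xi)>0\ \text{ and }\ f(x,y)\ne0\quad\Longrightarrow\quad f(y,\xi)>0 .
\]
Put $S_x:=\{y\in Y:f(x,y)>0\}$. For a.e.\ $x\in\Omega$, the last implication shows that $f>0$ a.e.\ in $S_x\times S_x$. Since $f$ is antisymmetric, $S_x$ must be null. Thus $f\le0$ a.e.\ in $\Omega\times Y$. Exchanging $\z$ and $\z'$, we obtain \eqref{claimY}.
\end{proof}

\subsection{Strong compactness of the fluxes}

\begin{proposition}\label{prop:compact}
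Assume \eqref{H}. Every sequence $p_k\searrow1$ has a subsequence along which $\z_{p_k}$ converges to an ultrametric calibration for $\varphi$, a.e.\ in $Q$ and in $L^r(Q,m)$ for all $r\in[1,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: an estimate at every level.} Let $g\colon\R\to[-1,1]$ be Lipschitz and nondecreasing. Testing \eqref{EL} with $\chi_\Omega\,g(u_p)$ and using \eqref{fluxbound}, we obtain
\begin{equation}\label{star}
\int_{\Omega\times\Omega}|\z_p|\,|\delta(g\circ u_p)|\,d\mu\le2\int_{\Omega\times\Co\Omega}|\z_p|\,d\mu\le C .
\end{equation}
The constant does not depend on $g$. By Fatou's lemma, \eqref{star} holds for all continuous nondecreasing $g$ with values in $[-1,1]$. In particular it applies to the functions
\[
f_{p,t}:=J_p(u_p-t),\qquad\text{where }t\in\R\text{ and }J_p(\tau):=\sign(\tau)\min\{1,|\tau|^{p-1}\}.
\]
In $\Omega\times\Omega$ we have $|\delta f_{p,t}|\le2|\delta u_p|^{p-1}\le C|\z_p|$. Hence $\int_{\Omega\times\Omega}|\delta f_{p,t}|^2\,d\mu\le C$. The family $\{f_{p,t}:p\in(1,q],\ t\in\R\}$ is thus bounded in $W^{s/2,2}(\Omega)$ and precompact in $L^2(\Omega)$.

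\emph{Step 2: convergence almost everywhere.} On $\R^{2n}$, consider the antisymmetric function
\[
Z_p(x,y):=J_p(\delta u_p(x,y))=f_{p,u_p(y)}(x).
\]
Given $\eps>0$, there is an orthogonal projection $\Pi$ of finite rank in $L^2(\Omega)$ such that $\|f_{p,t}-\Pi f_{p,t}\|_{L^2(\Omega)}\le\eps$ for all $p$ and $t$. Using this in each variable, we get
\[
\|Z_p-(\Pi\otimes\Pi)Z_p\|_{L^2(\Omega\times\Omega)}\le2\eps|\Omega|^{1/2}.
\]
So the family $Z_p$ is precompact in $L^2(\Omega\times\Omega)$.

Let $\Sigma$ be the countable set of those $t$ for which $|\Omega\cap\{u_*=t\}|>0$. By a diagonal argument we pass to a subsequence along which $u_p\to u_*$ a.e., $Z_p$ converges a.e.\ in $\Omega\times\Omega$, and $f_{p,t}$ converges a.e.\ in $\Omega$ for each $t\in\Sigma$.

Then $Z_p$ also converges a.e.\ in $\Omega\times\Co\Omega$. Indeed, it tends to $\sign\delta u_*$ where $u_*(x)\ne\varphi(y)$. Where $\varphi(y)=t\in\Sigma$, it equals $f_{p,t}(x)$. The remaining pairs form a null set, by Fubini's theorem. Finally, $Z_p\to\sign\delta\varphi$ in $\Co\Omega\times\Co\Omega$. Thus $Z_p$ converges a.e.\ in $\R^{2n}$ to an antisymmetric function $\z$ that satisfies $|\z|\le1$ and (a).

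At almost every point, $\delta u_p$ stays bounded along the subsequence. Hence $|\delta u_p|^{p-2}\delta u_p\to\z$ a.e.\ in $\R^{2n}$, and $\z_p\to\z$ a.e.\ in $Q$. By \eqref{fluxbound} and Vitali's theorem, the latter convergence holds in every $L^r(Q,m)$ with $r<\infty$. As in Lemma \ref{lem:subseq}, $\z$ satisfies \eqref{div}.

\emph{Step 3: conditions \emph{(b)} and \emph{(c)}.} We have
\[
\delta u_p(x,\xi)\le2\max\{\delta u_p(x,y),\delta u_p(y,\xi)\}.
\]
Apply the increasing function $\tau\mapsto|\tau|^{p-2}\tau$ to both sides. Since $2^{p-1}\to1$, we obtain (b) in the limit.

For a.e.\ $\xi\in\R^n$, the functions $f_{p,u_p(\xi)}$ converge a.e.\ to $\zeta:=\z(\cdot,\xi)$. By \eqref{star} and Fatou's lemma,
\[
\int_{\Omega\times\Omega}|\z||\delta\zeta|\,d\mu\le C .
\]
By Lemma \ref{lem:alg}(i), the triple $(\zeta(x),-\zeta(y),\z(x,y))$ is admissible for a.e.\ $(x,y)$. If $\zeta(x)\ne\zeta(y)$, then \eqref{adm} gives $|\z(x,y)|=\max\{|\zeta(x)|,|\zeta(y)|\}$. Therefore $|\delta(\zeta|\zeta|)|\le2|\z||\delta\zeta|$, and (c) follows.
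\end{proof}

\subsection{Proof of Theorem \ref{thm:flux}}
Let $\varphi$ be measurable and $\tilde\varphi:=\arctan\varphi$. The datum $\tilde\varphi$ is bounded, so it satisfies \eqref{H}. Since $\sign\delta\tilde\varphi=\sign\delta\varphi$, the two data have the same ultrametric calibrations. Propositions \ref{prop:compact} and \ref{prop:unique} therefore give (i). If $\varphi$ itself satisfies \eqref{H}, they show that every sequence $\z_{p_k}$ has a subsequence converging to $\z_*$, and this is (iii).

To prove (ii), let $\tilde u_*$ be the function given by Theorem \ref{thm:main} for the datum $\tilde\varphi$. The corresponding fluxes tend to $\sign\delta\tilde u_*$ a.e.\ in $\{\delta\tilde u_*\ne0\}$. Hence $\z_*$ calibrates $\tilde u_*$, and by \eqref{calib} it calibrates every element of $\M_{\tilde\varphi}$. If $u\in\M_\varphi$, then $\arctan u\in\M_{\tilde\varphi}$ by \eqref{levels}. Since $\delta u$ and $\delta(\arctan u)$ have the same sign, $\z_*$ calibrates $u$. The converse follows from \eqref{calib}.\qed

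\appendix
\section{Varying exterior data}

In \cite[Theorem 1.6]{BDLMV} it is assumed that $\sup_k\Tail^{p_k}_s(\varphi_k;\cdot)\in L^1(\Omega)$. Part (i) below shows that the supremum can be moved outside the integral.

\begin{proposition}
Let $p_k\searrow1$, let $\varphi_k\to\varphi$ a.e.\ in $\Co\Omega$, and let $u_k\in\W^{s,p_k}_{\varphi_k}(\Omega)$ solve \eqref{EL} with $p=p_k$.
\begin{itemize}
\item[(i)] If $\sup_k\|\Tail^{p_k}_s(\varphi_k;\cdot)\|_{L^1(\Omega)}<\infty$, then a subsequence of $u_k$ converges in $L^1(\Omega)$ and a.e.\ to an $(s,1)$-minimizer with datum $\varphi$.
\item[(ii)] If $\varphi$ satisfies \eqref{H} and $\|\varphi_k-\varphi\|_{L^\infty(\Co\Omega)}\to0$, then the whole sequence converges to $u_*$, in $L^1(\Omega)$ and a.e.
\item[(iii)] In \emph{(i)} the whole sequence may fail to converge, even if all the $\varphi_k$ are characteristic functions.
\end{itemize}
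\end{proposition}

\begin{proof}
(i) For large $k$, convexity shows that $u_k$ is an $(s,p_k)$-minimizer. So $\|Du_k\|_{p_k}\le\|D\varphi_k\|_{p_k}\le C$, and $\|D\bar u_k\|_{p_k}\le2C$. Inequality \eqref{young}, with any $\theta\in(0,1-s)$, allows us to apply Lemma \ref{lem:subseq}. By Fatou's lemma, $\Tail^1_s(\varphi;\cdot)\in L^1(\Omega)$, so the limit is an $(s,1)$-minimizer.

(ii) Let $\eps_k:=\|\varphi_k-\varphi\|_{L^\infty}$. Test the difference of the equations for $u_k$ and $u_{p_k}$ with $(\pm(u_k-u_{p_k})-\eps_k)_+$. By strict monotonicity of $\tau\mapsto|\tau|^{p_k-2}\tau$, we get $|u_k-u_{p_k}|\le\eps_k$. The claim follows from Theorem \ref{thm:main}.

(iii) Let $\Omega=B_1\subset\R^2$, $E_0:=\{x\in\Co B_1:x_1x_2>0\}$ and $\varphi:=\chi_{E_0}$. By \cite[Theorem 1.6]{BDLV}, this datum admits at least two $s$-minimal sets. By Corollary \ref{cor:sets}, the set $E:=\{u_*>0\}$ is $s$-minimal and
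\[
d:=\int_{E\cap\Omega}(1-u_*)\,dx>0 .
\]
For $k\ge2$ let $E_k:=E_0\cup\Co B_k$, and let $v_k$ be the limit given by Theorem \ref{thm:main} for the datum $\chi_{E_k}$. The set $A:=\{v_k\ge1\}$ is $s$-minimal, $A\cup E$ is a competitor for $A$, and $A\cap E$ is a competitor for $E$. Since $E\setminus A\subset\Omega$,
\[
2\mu\big((A\setminus E)\times(E\setminus A)\big)=\Per_s(A,\Omega)+\Per_s(E,\Omega)-\Per_s(A\cup E,\Omega)-\Per_s(A\cap E,\Omega)\le0 .
\]
As $|A\setminus E|>0$, we get $|E\setminus A|=0$. Hence $\|v_k-u_*\|_{L^1(\Omega)}\ge d$ for every $k$.

Now take $\varphi_k:=\chi_{E_k}$ for even $k$ and $\varphi_k:=\varphi$ for odd $k$. Choose $p_k\searrow1$ so fast that $\|u_k-v_k\|_{L^1(\Omega)}\le d/2$ for even $k$. Then the odd terms of the sequence $u_k$ converge to $u_*$ in $L^1(\Omega)$, while the even terms stay at distance at least $d/2$ from it.
\end{proof}

\end{document}
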